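# Sofic Lifts of Non-Sofic Subshifts on the Plane and on Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stacking independent configurations of a one-dimensional subshift gives a two-dimensional subshift, called its lift or free extension. The lift of a sofic subshift is sofic, and Jeandel asked whether the converse holds. We show that it does not. For a set $F$ of powers of two, consider the bi-infinite binary words with at most two 1s, whose distance is not in $F$. This subshift is sofic exactly when $F$ is finite, but its lift is sofic exactly when $F$ is recursively enumerable. In particular, a subshift with a sofic lift can have an undecidable language. The same examples work for every central infinite cyclic subgroup of infinite index in a finitely generated group.

## 1 Introduction

A machine with finitely many states cannot count far. On bi-infinite words, such machines accept exactly the sofic subshifts, those whose language of factors is regular. Carette, de Visme, Ducros, Lutfalla and Moutot [Car+25] give a complete diagrammatic calculus for these behaviors, built from finite relations and a feedback loop. They propose carrying such one-dimensional reasoning over to $\mathbb Z^2$ and to other groups. One then needs to know whether a second dimension changes what can be expressed about the first.

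Place one copy of a finite machine on each row of the plane, and let it exchange a bounded number of bits per step with its two neighbors. If all rows receive the same input, the copies can pool their memory and recognize any effective subshift [AS13, DRS12]. Suppose instead that the inputs are unrelated, so that the memory per input stays bounded. Can the copies check, on every row, a property that one machine cannot check?

In symbolic dynamics, this asks whether there is a non-sofic subshift $X$ on $\mathbb Z$ such that the planar configurations with all rows in $X$ form a sofic subshift. The question is due to Jeandel, and has been studied in [Pav13, GJ15, BSS23]. To our knowledge it has remained open.

We construct such subshifts. The simplest allows at most two marks, and forbids their distance from being a power of two. Any recursively enumerable set of powers of two can be forbidden instead, so the rows can jointly check a property that no algorithm decides. Consequently, a feedback in a second direction is not a conservative addition to the calculus of [Car+25].

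The proof starts from a randomized finite-state test that always rejects forbidden distances and sometimes accepts the others. We show that 128 nondeterministic bits per row suffice to make the test accept on all valid rows at once. We then compute the random choices from these bits with a tiling.

Section 2 fixes notation and states the two classical theorems used in the construction. Section 3 proves the result for the plane, and Section 4 extends it to groups. The two longer proofs are in the appendix.

## 2 Subshifts and their Lifts

For a finite alphabet $A$ and a group $G$, a **subshift** is a closed translation-invariant subset of $A^G$. It is of **finite type** if it is defined by finitely many forbidden patterns. It is **sofic** if it is the image of a subshift of finite type under a letter-to-letter map.

On $\mathbb Z$, a subshift is sofic if and only if its language of factors is regular, if and only if it is defined by a regular set of forbidden words [LM95]. It is **effective** if it is defined by a recursively enumerable set of forbidden words.

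**Definition 2.1 (Lift).** The lift of a subshift $X\subseteq A^{\mathbb Z}$ is
$$X^{\mathbb Z}=\{u\in A^{\mathbb Z^2}\mid u(\cdot,y)\in X\text{ for all }y\in\mathbb Z\}.$$

A sofic subshift of the plane can be presented by a finite set of Wang tiles, each labelled by a letter of $A$. Such a set is a $\mathbb Z$-transducer in the sense of [Car+25]. Its states are the left and right colors, its input is the bottom color, and its output is the top color together with the label. A tiling iterates this transducer, feeding each row of top colors back as input.

Sofic subshifts of the plane are closed under products, intersections, letter-to-letter images and the addition of finitely many local rules. The lift of a sofic subshift is sofic.

We also use **stretching** by an integer $c\ge1$. This moves column $x$ to column $cx$, fills the other columns with $0$, and closes under translation. It preserves soficity: replace each Wang tile by a horizontal bar of $c$ tiles.

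**Theorem 2.2 (Equal Rows [AS13, DRS12]).** If $X\subseteq A^{\mathbb Z}$ is effective, then the configurations of $X^{\mathbb Z}$ whose rows are all equal form a sofic subshift.

**Theorem 2.3 (Substitutions [Moz89]).** Let $\theta$ be a substitution that sends each letter of a finite alphabet to a rectangle of letters, of a fixed size with both sides at least 2. The configurations all of whose finite patterns occur in some $\theta^r(a)$ form a sofic subshift.

## 3 Lifts to the Plane

### 3.1 Forbidden Distances

For a set $F$ of positive integers, let $X_F\subseteq\{0,1\}^{\mathbb Z}$ consist of the words that have at most two 1s, and do not have two 1s at a distance in $F$. We call the 1s **marks**.

**Theorem 3.1 (Sofic Lifts).** Let $F$ be a set of powers of two.

1. $X_F$ is sofic if and only if $F$ is finite.
2. $X_F^{\mathbb Z}$ is sofic if and only if $F$ is recursively enumerable.

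Taking $F$ recursively enumerable but undecidable gives the following.

**Corollary 3.2 (Non-Conservativity).** There is a subshift $X$ with undecidable language such that iterating one finite $\mathbb Z$-transducer produces exactly the bi-infinite sequences of elements of $X$.

The idea is to give each row periodic trains of pulses, one of period $8^j$ for each large $j$. Each train is either on or off. The row counts, modulo 64, the pulses between its two marks. If their distance is a power of 8, only a few counts are possible. Otherwise, some choice of trains gives a different count.

A row cannot store this choice, since the periods it needs are unbounded. The choice will instead be decoded from a seed shared with nearby rows.

### 3.2 Testing a Length with Pulses

A **level** is an integer $j\ge512$. A **subset sum** of a finitely supported family $(N_j)$ is a sum $\sum_j b_jN_j$ with all $b_j\in\{0,1\}$. Put
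$$B=\{0,1,2,8,9,10\}\subseteq\mathbb Z/64.$$

**Lemma 3.3 (Test).** For each level $j$, let $P_j$ be a residue class modulo $8^j$, with the $P_j$ pairwise disjoint. Let $I$ be an interval of $d$ integers, where $d$ is a positive multiple of $8^{513}$, and put $N_j=|I\cap P_j|$. If $d$ is not a power of 8, then some subset sum of $(N_j)$ lies outside $B$ modulo 64.

*Proof.* By disjointness, only finitely many $N_j$ are nonzero. Write $d=8^vu$ with $8\nmid u$. Then $v\ge513$ and $u>1$. Suppose that all subset sums lie in $B$ modulo 64.

We have $N_{v-1}=8u$. This lies in $B$ only if $u\equiv1\pmod 8$. Hence $u\ge9$ and $N_{v-1}\equiv8\pmod{64}$. For every other level $j$, both $N_j$ and $N_j+8$ lie in $B$, so $N_j\in\{0,1,2\}$ modulo 64.

Since $u\ge9$, there is $j\ge v$ with $3\le d/8^j<24$. The number $N_j$ is the floor or the ceiling of $d/8^j$. Thus $3\le N_j\le24$, a contradiction. ∎

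### 3.3 Sharing a Seed between Rows

Fix an alphabet $\Sigma$ of size $2^{128}$. A **seed** is a word $s\in\Sigma^{\mathbb Z}$, with one letter per row.

For $m\ge0$, put $n_m=2^{m+1}$. A level $j$ has **class** $m$ if $256\,n_m\le j<512\,n_m$. Every level has exactly one class. A **window** of class $m$ is an interval $[w,w+n_m)$ with $w$ a multiple of $n_m$.

**Definition 3.4 (Tables).** A family of tables consists of a map
$$\Phi_j:\Sigma^{n_m}\to\{0,1\}^{n_m}$$
for each level $j$, where $m$ is the class of $j$. For a seed $s$ and a row $y$ in the window $[w,w+n_m)$, put
$$r_j(s,y)=\Phi_j(s_w\cdots s_{w+n_m-1})_{\,y-w}.$$

The bit $r_j(s,y)$ will say whether the train of level $j$ is on in row $y$.

**Proposition 3.5 (Seeds, proved in Appendix A).** There is a computable family of tables with the following property. For each $y\in\mathbb Z$, let $(N_{y,j})_j$ be a finitely supported family in $\mathbb Z/64$, and let $R_y\subseteq\mathbb Z/64$ contain one of its subset sums. Then there is a seed $s$ such that
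$$\sum_j r_j(s,y)\,N_{y,j}\in R_y\qquad\text{for all }y\in\mathbb Z.$$

Although a row may involve arbitrarily many levels, its bit is forced at no more than 63 of them. With random tables, these demands use up less information than the seed provides. We fix such a family of tables from now on.

### 3.4 Generating the Pulses

**Proposition 3.6 (Pulses, proved in Appendix B).** Let $L$ be a set of levels whose complement is recursively enumerable. There is a sofic subshift $\mathcal P_L\subseteq\{0,1\}^{\mathbb Z^2}$ with the following properties.

1. In every configuration of $\mathcal P_L$, the number of 1s in a horizontal interval of length $8^e$, with $e\ge513$, has the form
$$\varepsilon+\sum_{j=512}^{e}b_j\,8^{e-j},$$
where $\varepsilon,b_j\in\{0,1\}$ and $b_j=0$ for $j\notin L$.

2. There are residue classes $P_{j,y}$ modulo $8^j$, pairwise disjoint for each fixed $y$, with the following property. For every seed $s$, the subshift $\mathcal P_L$ contains the configuration whose row $y$ is the indicator of
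$$\bigcup\{P_{j,y}\mid j\in L,\ r_j(s,y)=1\}.$$

A window of $n$ rows only serves trains of period at least $8^{256n}$. This leaves enough time to scan an entire table between two pulses. The scan needs two bits of memory per window, and different classes can keep these bits on different rows.

### 3.5 Soundness and Completeness

*Proof of Theorem 3.1.* The word $10^{d-1}1$ is a factor of $X_F$ exactly when $d\notin F$. If $X_F$ is sofic, then $F$ is therefore ultimately periodic. A set of powers of two with this property is finite. Conversely, if $F$ is finite, then $X_F$ is defined by a regular set of forbidden words. This proves the first statement.

If $X_F^{\mathbb Z}$ is sofic, then by compactness the patterns that do not occur in it are recursively enumerable. Hence so is $F$.

Now let $F$ be recursively enumerable. The subshift $X_F^{\mathbb Z}$ is the intersection of the three lifts associated with the sets $F\cap\{c\,8^e\mid e\ge0\}$, for $c\in\{1,2,4\}$. We may thus assume that
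$$F=\{c\,8^e\mid e\in E\}$$
with $E$ recursively enumerable.

Let $L_1$ be the set of all levels, and let $L_2$ be the set of levels $j$ with $j+1\notin E$. We define a subshift $Y$ with three binary layers. The first holds the marks. The other two are $\mathcal P_{L_1}$ and $\mathcal P_{L_2}$, stretched by $c$.

Each row must have at most two marks. Suppose that it has marks at $x_1<x_2$. Put $d=x_2-x_1$, and let $S_1,S_2\in\mathbb Z/64$ count the 1s of the two pulse layers on $(x_1,x_2]$. We require one of the following:

- **(a)** $c\,8^{513}\nmid d$ and $d\notin F$;
- **(b)** $c\,8^{513}\mid d$, and either $S_1\notin B$ or $S_2\notin\{0,1,2\}$.

Only finitely many elements of $F$ are not multiples of $c\,8^{513}$. The condition on rows is therefore given by a regular set of forbidden words, and $Y$ is sofic. We show that its first layer is exactly $X_F^{\mathbb Z}$.

*Soundness.* Suppose that a row of a configuration of $Y$ has marks at distance $d=c\,8^e$, with $e\in E$. Condition (a) fails, so (b) holds and $e\ge513$. In each pulse layer, the interval contains exactly $8^e$ consecutive columns of the unstretched configuration. By Proposition 3.6(1), each count has the form
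$$8b_{e-1}+b_e+\varepsilon\pmod{64}.$$
Thus $S_1\in B$. Since $e-1\notin L_2$, we also have $S_2\in\{0,1,2\}$. This contradicts (b).

*Completeness.* Let $u\in X_F^{\mathbb Z}$. We use the configurations of Proposition 3.6(2), with one seed for each pulse layer. Only rows with two marks at a distance $d$ divisible by $c\,8^{513}$ need attention. For such a row $y$, let $I_y=\{x\mid x_1<cx\le x_2\}$, an interval of $d/c$ integers.

- If $d/c$ is not a power of 8, we place a demand on the first seed. We take $N_{y,j}=|I_y\cap P_{j,y}|$ and let $R_y$ be the complement of $B$. By Lemma 3.3, $R_y$ contains a subset sum.
- If $d/c=8^e$, then $e\notin E$, so $e-1\in L_2$. We place a demand on the second seed. We take $N_{y,j}=|I_y\cap P_{j,y}|$ for $j\in L_2$, and $N_{y,j}=0$ otherwise. We let $R_y=\{8\}$, which contains $N_{y,e-1}$.

All remaining demands are trivial, with zero coefficients and $R_y=\mathbb Z/64$. Proposition 3.5 gives two seeds meeting all the demands. The resulting pulse layers extend $u$ to a configuration of $Y$. ∎

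**Remark 3.7.** It matters that powers of two are forbidden rather than required. If they are required, the usual exchange argument shows that the lift is not sofic.

Indeed, suppose that it has a tile set with $C$ colors. Fix $k>C^2$ and a power of two $D>2k$. In each of $N$ consecutive rows, put marks at $a_y$ and $a_y+D$, with $0\le a_y<k$. For large $N$ we have $k^N>C^{2N+2k}$. Two of these configurations then have tilings that agree on the boundary of the $k\times N$ box containing the left marks. Exchanging the interiors produces a distance $D+\delta$ with $0<|\delta|<k$, which is not a power of two.

## 4 Lifts to Groups

Let $z$ be an element of infinite order in a finitely generated group $G$. The **lift of $X$ along $z$** is
$$\{u\in A^G\mid (u(gz^x))_{x\in\mathbb Z}\in X\text{ for all }g\in G\}.$$

**Theorem 4.1 (Central Lifts).** Suppose that $z$ is central. There is a non-sofic subshift on $\mathbb Z$ whose lift along $z$ is sofic if and only if $\langle z\rangle$ has infinite index in $G$. In that case, the lift of $X_F$ is sofic for every recursively enumerable set $F$ of powers of two.

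This covers $\mathbb Z\times K$ for every infinite finitely generated group $K$, as well as the center of the Heisenberg group. The idea is to partition $G$ into copies of the plane. We use a theorem of Seward [Sew14]: every infinite finitely generated group $K$ has a permutation $f$ without finite orbits such that $k^{-1}f(k)$ takes finitely many values.

*Proof.* Suppose that the index is finite. Grouping the letters along a finite transversal turns a subshift of finite type on $G$ into one on $\mathbb Z$. If the lift of $X$ is sofic, then $X$ is a letter-to-letter image of such a subshift, so it is sofic.

Suppose that the index is infinite. Apply Seward's theorem to $K=G/\langle z\rangle$. Choose a finite set $T\subseteq G$ containing one representative of each value of $k^{-1}f(k)$. Take a labelled Wang tile set for $X_F^{\mathbb Z}$.

We put at each $g\in G$ a pointer $\tau(g)\in T$ and a tile, subject to three local rules.

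1. We have $\tau(gz)=\tau(g)$.
2. There is exactly one $t\in T$ with $\tau(gt^{-1})=t$.
3. The tile at $g$ matches the tile at $gz$ on its right, and the tile at $g\tau(g)$ above it.

By the first two rules and centrality, $g\mapsto gz$ and $g\mapsto g\tau(g)$ are commuting permutations. They define an action of $\mathbb Z^2$ on $G$. Pulling the tiles back along an orbit gives a valid tiling of the plane. The labels on every coset of $\langle z\rangle$ therefore form an element of $X_F$.

Conversely, the pointers given by $f$ satisfy the first two rules. The resulting action is free, because $f$ has no finite orbit and $z$ has infinite order. Each orbit is thus a copy of the plane whose rows are cosets of $\langle z\rangle$. Any configuration of the lift can then be tiled one orbit at a time. ∎

## 5 Conclusion

The closest earlier result is due to Barbieri, Sablik and Salo [BSS23]. They show that every effective subshift on $\mathbb Z$ has a sofic lift to $\mathbb Z\times K$ when $K$ is finitely generated and non-amenable. They also show that some effective subshifts do not when $K$ is amenable. Theorems 3.1 and 4.1 show that non-sofic subshifts with sofic lifts exist in the infinite amenable case too.

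In the plane, necessary conditions for a sofic lift follow from work of Pavlov [Pav13] and of Kass and Madden [KM13]. Guillon and Jeandel [GJ15] connected the question with communication complexity. There it is known that nondeterministic protocols, notably for inequality, can be much cheaper per instance when many instances are solved together [Fed+95, KKN95]. That phenomenon motivates our choice of $X_F$. Proposition 3.5 is a hierarchical version of the probabilistic construction of hitting sets for combinatorial rectangles, for which see [Lin+97]. The use of equal rows to supply a computable program goes back to Hochman [Hoc09]. The contribution here is to obtain the saving at all scales simultaneously, with one finite tile set.

Several questions remain.

**Transitive subshifts.** Our examples are countable and not transitive. A transitive version of $X_F$ would contain infinitely many tests on one row, and a fixed seed need not pass them all. We do not know whether a transitive subshift with a sofic lift must be sofic.

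**A characterization.** The subshifts with sofic lifts lie strictly between the sofic and the effective ones, by Theorem 3.1 and Remark 3.7. They are closed under products, intersections and images by sofic relations. It would be useful to describe them by a one-dimensional machine model, perhaps a probabilistic one.

**Other subgroups.** Theorem 4.1 settles the case of central infinite cyclic subgroups. For which other pairs $H\le G$ does soficity of the lift to $G$ imply soficity on $H$?

## A Proofs for the Seeds

We prove Proposition 3.5 by choosing the tables one class at a time.

### A.1 Tasks and Critical Levels

Fix a class $m$ and write $n=n_m$. A **task** of class $m$ gives, for each row $k\in[0,n)$:

- a family $(N_{k,j})_{512\le j<512n}$ in $\mathbb Z/64$;
- a target set $R_k\subseteq\mathbb Z/64$ containing one of its subset sums.

There are at most $2^{3072n^2+64n}$ tasks of class $m$.

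Once the tables of classes at most $m$ are fixed, a word $\sigma\in\Sigma^n$ determines $r_j(\sigma,k)$ for all these $j$ and $k$. We call $\sigma$ a **solution** if $\sum_jr_j(\sigma,k)N_{k,j}\in R_k$ for every $k$.

For each row, define sets by downward induction:
$$R_{k,512n-1}=R_k,\qquad R_{k,j-1}=R_{k,j}\cup(R_{k,j}-N_{k,j}).$$
Thus $R_{k,j}$ is the set of partial sums from which the target can still be reached using levels above $j$. In particular, $0\in R_{k,511}$.

Call the pair $(k,j)$ **critical** if $R_{k,j-1}\ne R_{k,j}$. The sets of a row form a chain of non-empty subsets of $\mathbb Z/64$, so each row has at most 63 critical pairs.

**Lemma A.1.** Let $v\in R_{k,j-1}$. At least one of $v$ and $v+N_{k,j}$ lies in $R_{k,j}$. If $(k,j)$ is not critical, both do.

*Proof.* The first statement is the definition of $R_{k,j-1}$. If the pair is not critical, then $v\in R_{k,j}$ and $R_{k,j}-N_{k,j}\subseteq R_{k,j}$. These two finite sets have the same size, so they are equal. Hence $v+N_{k,j}\in R_{k,j}$. ∎

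### A.2 Counting Solutions

**Lemma A.2.** The tables can be chosen computably so that, for every $m$, each task of class $m$ with $t$ critical pairs has at least
$$2^{128n-t-(n-1)}$$
solutions, where $n=n_m$.

*Proof.* Assume that the tables of smaller classes have been chosen. Fix a task of class $m$. Let $t'$ be its number of critical pairs with $j<256n$. Let $\mathcal G$ be the set of words $\sigma\in\Sigma^n$ such that
$$\sum_{512\le j<256n}r_j(\sigma,k)N_{k,j}\in R_{k,256n-1}\qquad\text{for all }k.$$
We claim that
$$|\mathcal G|\ge2^{128n-t'-(n-2)}.$$
For $m=0$, we have $n=2$, $t'=0$ and $\mathcal G=\Sigma^2$. For $m>0$, the conditions on the two halves of the window are two tasks of class $m-1$. Their critical pairs are exactly those counted by $t'$. Multiplying the two inductive bounds proves the claim.

Now choose all the bits $\Phi_j(\sigma)_k$, for $j$ of class $m$, independently and uniformly. Fix $\sigma\in\mathcal G$ and reveal its bits in increasing order of $j$. By Lemma A.1, the partial sum of row $k$ passes from $R_{k,j-1}$ to $R_{k,j}$ with certainty at a non-critical pair. At a critical pair it does so with probability at least $1/2$. Thus $\sigma$ is a solution with probability at least $2^{-(t-t')}$.

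Different words use different entries of the new tables, so these events are independent. The expected number of solutions in $\mathcal G$ is at least
$$\mu=2^{128n-t-(n-2)}\ge2^{64n},$$
since $t\le63n$. By the Chernoff bound, the probability of fewer than $\mu/2$ solutions is at most $\exp(-\mu/8)$.

The probability that some task of class $m$ has too few solutions is therefore at most
$$2^{3072n^2+64n}\exp(-2^{64n-3})<1.$$
Hence suitable tables of class $m$ exist. There are finitely many candidates, and each can be checked in finite time. We take the first suitable one in lexicographic order. ∎

### A.3 From Windows to All Rows

*Proof of Proposition 3.5.* Each demand depends on finitely many letters of the seed, so it defines a closed subset of $\Sigma^{\mathbb Z}$. By compactness, it suffices to meet finitely many demands.

Choose $m$ so that their coefficients vanish for $j\ge512n_m$, and give all other rows trivial demands. Each window of class $m$ then carries a task. By Lemma A.2, this task has a solution. Concatenating these solutions gives the required seed. ∎

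## B Proofs for the Pulses

We prove Proposition 3.6 by superimposing three layers. A frame connects rows within each window. A program layer gives one instruction to each column. A machine layer executes the instructions.

We write $\mathbb Z_8=\varprojlim\mathbb Z/8^r$ and $\mathbb Z_2=\varprojlim\mathbb Z/2^r$. Their elements have digits in base 8 and base 2 respectively, numbered from 0.

### B.1 The Frame

An element $\zeta\in\mathbb Z_8$ has **class** $m$ if $\zeta_0,\dots,\zeta_{m-1}\in\{0,1\}$ and $\zeta_m\ge2$. Its **offset** is then
$$\sum_{l=0}^m(\zeta_l\bmod2)\,2^l\in[0,n_m).$$
If all its digits are 0 or 1, it is **classless**.

The letters of the frame are triples $(\gamma,p,q)\in\{2,\dots,7\}\times\{0,1\}^2$. We call $\gamma$ the **tag**. A cell is a **probe** if $p=1$, and a **contact** if $q=1$.

Define a substitution of width 8 and height 2, for $0\le a<8$ and $0\le b<2$, by
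$$\theta(\gamma,p,q)(a,b)=
\begin{cases}
(\gamma,\ p\cdot[b=a],\ q\cdot[b=0])&\text{if }a\le1,\\
(a,\ [b\equiv a\bmod2],\ [b=1])&\text{if }a\ge2.
\end{cases}$$
Brackets denote truth values. Let $\mathcal H$ be the sofic subshift given by Theorem 2.3.

A frame configuration has **origin** $(\xi,\eta)\in\mathbb Z_8\times\mathbb Z_2$ if the following hold for every cell $(x,y)$ and every $m$.

- **(F1)** Suppose that $\xi+x$ has class $m$. Then the tag is digit $m$ of $\xi+x$. The cell is a probe exactly when $\eta+y$ equals the offset of $\xi+x$ modulo $n_m$. It is a contact exactly when $\eta+y\equiv2^m\pmod{n_m}$.
- **(F2)** Suppose that the first $m$ digits of $\xi+x$ are 0 or 1. If the cell is a probe, they equal the first $m$ binary digits of $\eta+y$. If it is a contact, then $\eta+y\equiv0\pmod{2^m}$.

**Lemma B.1.** Every configuration of $\mathcal H$ has an origin, and some configuration has origin $(0,0)$.

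*Proof.* The letter at $(x,y)$ in a block $\theta^r(a)$ is obtained from the letter at $(\lfloor x/8\rfloor,\lfloor y/2\rfloor)$ in $\theta^{r-1}(a)$, by applying $\theta$ at position $(x\bmod8,y\bmod2)$. By induction on $m$, conditions (F1) and (F2) hold in this block for $m<r$, with $\xi=\eta=0$.

Given a configuration of $\mathcal H$, locate larger and larger central squares in such blocks. Their orders $r$ tend to infinity. The positions of the central cell have a limit point in $\mathbb Z_8\times\mathbb Z_2$. Each instance of (F1) or (F2) involves finitely many digits, so this limit point is an origin.

Translating a configuration translates its origin. Choose translates whose origins tend to $(0,0)$, and take a limit point. For the same reason, it has origin $(0,0)$. ∎

Given an origin, we attribute the class and offset of $\xi+x$ to column $x$. We will use three consequences of (F2):

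- a classless column has at most one probe;
- a classless column can have a contact only on a row with $\eta+y=0$;
- each row has at most one probe in a classless column.

### B.2 The Programs

The instructions act on a register $(u,v)\in\{0,1\}^2$ and may read one seed letter.

| Instruction | Effect |
|---|---|
| $\mathtt{nop}$ | none |
| $\mathtt{init}$ | $(u,v)\leftarrow(1,0)$ |
| $\mathtt{test}_a$, for $a\in\Sigma$ | $u\leftarrow0$ if the letter read is not $a$ |
| $\mathtt{next}$ | $(u,v)\leftarrow(1,\max(u,v))$ |
| $\mathtt{emit}$ | output $v$, leaving the register unchanged |

Let $j$ have class $m$, and write $n=n_m$. Each instruction in the program of level $j$ has an offset in $[0,n)$. This is the row of the window where it reads or outputs.

The program performs the following steps for each $k=0,\dots,n-1$.

1. Execute $\mathtt{init}$ at offset 0.
2. For each $\sigma\in\Sigma^n$ with $\Phi_j(\sigma)_k=1$, in lexicographic order, execute $\mathtt{test}_{\sigma_i}$ at offset $i$ for $i=0,\dots,n-1$, followed by $\mathtt{next}$ at offset 0.
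3. Execute $\mathtt{emit}$ at offset $k$.

If the window carries the word $\sigma$, the program outputs exactly once at each offset $k$, and that output is $\Phi_j(\sigma)_k$. This holds for any initial register. The length of the program is at most
$$n\bigl(2+(n+1)2^{128n}\bigr)\le2^{200n}.$$

Number the instructions from 0. Suppose that instruction $\nu$ has offset $k$, and write $\nu_l$ and $k_l$ for their binary digits. Its **address** is
$$\alpha=\sum_{l<m}k_l8^l+(2+k_m)8^m+\sum_{l<200n}\nu_l8^{m+1+l}.$$
Addresses increase with $\nu$. All their digits are at most 3, and $\alpha<8^{256n-1}\le8^{j-1}$.

Given $\xi\in\mathbb Z_8$, we assign this instruction to every column $x$ with
$$\xi+x\equiv5\cdot8^{j-1}+\alpha\pmod{8^j}.\tag{1}$$
We say that these columns have level $j$. Such a column has class $m$, offset $k$ and tag $2+k_m$. The first digit of $\xi+x$ exceeding 3 is digit $j-1$. Thus a column determines its level and its address, and receives at most one instruction.

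**Lemma B.2.** During a run of the program of level $j$, no instruction from another run is assigned to a column of the same class.

*Proof.* A run lies in a block of $8^{256n-1}$ consecutive columns, obtained by fixing all digits of $\xi+x$ from position $256n-1$ onward. The first nonzero fixed digit is digit $j-1$. The block therefore determines the level among those of class $m$. It contains only one run of that level, since runs repeat with period $8^j$. ∎

Let $\Omega_L$ be the set of bi-infinite sequences of pairs (tag, instruction) for which there are $\xi\in\mathbb Z_8$ and $L'\subseteq L$ satisfying the following conditions.

- If $\xi+x$ has class $m$, the tag at $x$ is its digit $m$. The instruction is given by (1) if the column has a level in $L'$, and is $\mathtt{nop}$ otherwise.
- If $\xi+x$ is classless, the pair at $x$ is arbitrary.

**Lemma B.3.** The set $\Omega_L$ is an effective subshift.

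*Proof.* For given $x$ and $m$, the first condition depends computably on finitely many digits of $\xi$ and on a finite part of $L'$. The condition $L'\subseteq L$ is a recursively enumerable list of exclusions. The admissible triples, consisting of a sequence, $\xi$ and $L'$, are thus defined by a recursively enumerable list of clopen conditions in a compact space.

Their projection $\Omega_L$ is closed. It is shift-invariant, since shifting replaces $\xi$ by $\xi\pm1$. By compactness, a word is absent from $\Omega_L$ exactly when it is incompatible with finitely many of the listed conditions. The absent words are therefore recursively enumerable. ∎

By Theorem 2.2, we may add to the frame a layer whose rows all equal one element of $\Omega_L$. We require the two layers to have the same tags.

**Lemma B.4.** If the frame has origin $(\xi,\eta)$ and the program layer is defined by $\xi'$, then $\xi'=\xi$.

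*Proof.* Otherwise, $\xi'-\xi\equiv\delta\,8^l\pmod{8^{l+1}}$ for some $l$ and some $\delta\in\{1,\dots,7\}$. Choose $a$ so that both $a$ and $(a+\delta)\bmod8$ lie in $\{2,\dots,7\}$. This is possible because two six-element subsets of $\mathbb Z/8$ intersect.

Choose $x$ with $\xi+x\equiv a\,8^l\pmod{8^{l+1}}$. The tags of column $x$ in the two layers are then $a$ and $(a+\delta)\bmod8$, which differ. ∎

### B.3 The Machine

Each cell of the last layer holds a seed letter, a register $(u,v)$ and a **bus** value $(a,\beta)\in\Sigma\times\{0,1\}$. We impose the following local rules.

1. The seed letter is constant along each row.
2. If $(x,y)$ has tag 3 and is not a probe, it has the same bus value as $(x,y+1)$. If it has tag 2 and is not a probe, it has the same bus value as $(x,y-1)$.
3. At a probe, $a$ equals the seed letter. At a contact, $\beta$ equals $v$.
4. If $(x,y)$ is a contact, the register at $(x+1,y)$ is obtained from that at $(x,y)$ by executing the instruction of column $x$, reading the bus letter $a$. Otherwise the two registers are equal.

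A cell **outputs** 1 if it is a probe, its instruction is $\mathtt{emit}$, and $\beta=1$. All other cells output 0. Let $\mathcal P_L$ be the set of output configurations. It is sofic.

For a frame of origin $(\xi,\eta)$, the windows of class $m$ are now the intervals $[w,w+n_m)$ with $\eta+w\equiv0\pmod{n_m}$.

**Lemma B.5.** Fix a valid configuration, a level $j\in L'$ of class $m$, and a row $y$. The probes of row $y$ in the $\mathtt{emit}$ columns of level $j$ form one residue class modulo $8^j$. They all output $\Phi_j(\sigma)_{y-w}$, where $[w,w+n_m)$ is the window containing $y$ and $\sigma$ is its seed word.

*Proof.* Write $n=n_m$, and consider a column of level $j$ and offset $k$.

If its tag is 3, then $k\ge2^m$, and the bus is constant on $(w+k-n,w+k]$. If its tag is 2, then $k<2^m$, and the bus is constant on $[w+k,w+k+n)$. In either case this segment contains exactly one probe, on row $w+k$, and exactly one contact, on row $w+2^m$. The register on row $w+2^m$ therefore reads from, and outputs to, row $w+k$.

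By (F1) and (F2), row $w+2^m$ has contacts only in columns of class $m$. By Lemma B.2, its register executes each run of the program of level $j$ without interference. Every run reads the same word $\sigma$. Finally, the program has exactly one $\mathtt{emit}$ at offset $y-w$, and (1) repeats it with period $8^j$. ∎

### B.4 Soundness and Completeness of the Generator

*Proof of Proposition 3.6(1).* Fix a row and an interval of length $8^e$. By Lemma B.5, each level $j\le e$ contributes $b_j8^{e-j}$ pulses, with $b_j\in\{0,1\}$. If $j\notin L$, then $j\notin L'$, so $b_j=0$.

Every remaining pulse lies in a column of level greater than $e$, or in a classless column. Give classless columns level $\infty$. We show that the interval contains at most one remaining pulse.

Two pulses of the same finite level $j>e$ are at least $8^j$ apart. The whole row has at most one pulse of level $\infty$, since it has at most one probe in a classless column.

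It remains to consider columns $x$ and $x'$ of levels $e<j<j'\le\infty$. Digit $j-1$ of $\xi+x$ is 5, whereas digit $j-1$ of $\xi+x'$ is at most 3. These digits are neither equal nor adjacent modulo 8. Hence $|x-x'|>8^{j-1}\ge8^e$, and the interval cannot contain both columns. ∎

*Proof of Proposition 3.6(2).* For $j$ of class $m$, let $P_{j,y}$ be the residue class given by (1), with $\xi=0$, for the $\mathtt{emit}$ instruction of offset $y\bmod n_m$. A column determines its level, so these classes are pairwise disjoint for fixed $y$.

Fix a seed $s$. Take a frame of origin $(0,0)$. Its tags are constant along columns, as they are in every block $\theta^r(a)$. Take the program layer with $\xi=0$ and $L'=L$. In classless columns, copy the tag of the frame and use $\mathtt{nop}$.

We fill in the machine layer. Rule 2 divides each column into segments on which the bus must be constant. Each segment has at most one probe and at most one contact. For a column with a class and tag 2 or 3, this follows from (F1) as in Lemma B.5. For tags at least 4, the segments are single cells. For classless columns, it follows from (F2).

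We can thus choose the bus letters $a$ to satisfy rules 2 and 3. Rule 4 then prescribes, on each row, a bi-infinite sequence of maps of the finite set $\{0,1\}^2$. By compactness, some bi-infinite sequence of registers follows these maps. Finally, we set $\beta$ on each segment to the value of $v$ at its contact, or to 0 if it has none.

All rules are now satisfied. By Lemma B.5, row $y$ outputs 1 exactly on the classes $P_{j,y}$ with $j\in L$ and $r_j(s,y)=1$. ∎
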